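\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\toD}{\overset{D}{\to}}

\begin{document}

\title[Free energy fluctuations via Taylor coefficients]{Fluctuations of the mixed $p$-spin free energy via Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Banerjee and Belius that the free energy of a mixed $p$-spin model with a $2$-spin component has Gaussian fluctuations up to the second moment threshold. We apply the method of moments to the Taylor coefficients of the partition function in the inverse temperature, and the only facts needed about the spins are the Chernoff bound and the classical central limit theorem. The expansion of the free energy in cycle counts then follows by computing one covariance.
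\end{abstract}

\section{Introduction}

The mixed $p$-spin models are Gaussian spin glasses which generalize the model of Sherrington and Kirkpatrick \cite{SK75}; see \cite{Tal11,Pan13} for background. At high temperature and without external field, their free energy stays within order one of its annealed value. Banerjee and Belius \cite{BB21} showed that the difference is asymptotically Gaussian, and expressed it through weighted cycle counts. This article gives an elementary proof of both results in the same range of temperatures.

To state them, fix a mixture $\xi(x)=\sum_{p\ge2}\alpha_px^p$ with all $\alpha_p\ge0$, with $\alpha_2>0$, and with radius of convergence larger than one. The Hamiltonian $H_N$ is the centered Gaussian process on $\{\pm1\}^N$ with
\begin{equation}\label{eq: covar}
\E[H_N(\sigma)H_N(\sigma')]=N\xi\left(\frac{\sigma\cdot\sigma'}{N}\right).
\end{equation}
We use $\E$ for expectations over Gaussian variables, and $P$ and $E$ for probability and expectation over independent uniform elements of $\{\pm1\}^N$. The free energy at inverse temperature $\beta$ is
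\[
F_N=\log E\left[\exp(\beta H_N(\sigma))\right].
\]
With $I(x)=\frac{1+x}{2}\log(1+x)+\frac{1-x}{2}\log(1-x)$, define $\beta_\xi$ and $\lambda$ by
\begin{equation}\label{eq: beta xi}
\beta_\xi^2=\inf_{0<x\le1}\frac{I(x)}{\xi(x)},\qquad \lambda=\sqrt{2\alpha_2}.
\end{equation}
Since $I$ is even and $|\xi(x)|\le\xi(|x|)$, the number $\beta_\xi$ is the supremum of the $\beta$ for which $0$ is the only maximizer of $\beta^2\xi-I$ on $[-1,1]$. It is therefore exactly the threshold of \cite{BB21}. On $[0,1]$ we have $I(x)\ge x^2/2$ and $\xi(x)\le\xi(1)x^2$, and $I(x)/\xi(x)\to\lambda^{-2}$ as $x\to0$. Hence $0<\beta_\xi\le1/\lambda$, and $\beta_\xi=1/\lambda$ if $\xi(x)=\alpha_2x^2$.

\begin{theorem}[{\cite[Theorem 1.1]{BB21}}]\label{thm: main}
Let $0<\beta<\beta_\xi$ and $s^2=-\frac12\log(1-2\alpha_2\beta^2)$. As $N\to\infty$,
\[
F_N-N\frac{\beta^2}{2}\xi(1)\toD\mathcal N\left(-\frac12s^2,s^2\right).
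\]
\end{theorem}

For the second result we realize the Hamiltonian as
\begin{equation}\label{eq: decomp}
H_N(\sigma)=\frac{\lambda}{2\sqrt N}\sum_{i,j=1}^NJ_{ij}\sigma_i\sigma_j+\tilde H_N(\sigma).
\end{equation}
Here $J$ is a symmetric matrix whose entries $J_{ij}$, $i\le j$, are independent centered Gaussians of variance $1+1_{\{i=j\}}$, and $\tilde H_N$ is an independent Hamiltonian with mixture $\xi(x)-\alpha_2x^2$. The centered cycle counts of $J$ are
\begin{equation}\label{eq: cycle counts}
C_{N,k}=\frac{1}{N^{k/2}}\sum_{i_1,\ldots,i_k\text{ distinct}}\left(J_{i_1i_2}J_{i_2i_3}\cdots J_{i_ki_1}-1_{\{k=2\}}\right),\qquad k\ge1.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{BB21}}]\label{thm: cycles}
Let $0<\beta<\beta_\xi$ and $\mu_k=(\lambda\beta)^k$. As $N\to\infty$,
\[
F_N-N\frac{\beta^2}{2}\xi(1)-\sum_{k=1}^\infty\frac{2\mu_kC_{N,k}-\mu_k^2}{4k}\to0\quad\text{in probability}.
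\]
\end{theorem}

\subsection{Previous work}
For the pure $2$-spin model Theorem \ref{thm: main} goes back to Aizenman, Lebowitz and Ruelle \cite{ALR87}. The proofs known to us fall into two groups.

Those of the first group count graphs. In \cite{ALR87} the partition function is expanded in even subgraphs, the expansion is reduced to cycles, and a central limit theorem is proved for these. Dey and Wu \cite{DW22} extend this to hypergraphs, and also give the formula \eqref{eq: beta xi} for the threshold. The proof in \cite{BB21} is a form of small subgraph conditioning \cite{Jan95}. It requires the joint limit law of the cycle counts under both the original and a tilted measure.

Those of the second group interpolate in the temperature, and must control the overlap under the random Gibbs measure. Comets and Neveu \cite{CN95} show that the bracket of a martingale has a deterministic limit, a method extended to pure $p$-spin models in \cite{BKL02}. Talagrand \cite[Chapter 11]{Tal11} derives a recursion for the moments of $F_N$. El Alaoui, Krzakala and Jordan \cite{EKJ20} derive a differential equation for the characteristic function and close it by the cavity method. See \cite{CL25} for a survey, and \cite{DK26,DH26} for recent results near and at the critical temperature.

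Our proof of Theorem \ref{thm: main} involves no graphs, no Gibbs measure and no interpolation, and it treats pure and mixed models alike. Its overall scheme is that of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG22} for characteristic polynomials of random matrices. They bound a random power series in $L^2$, and write its coefficients as polynomials in asymptotically Gaussian variables. In their setting these variables are traces, which they analyze by counting cycles. Log-normal limits were obtained from orthogonal expansions by Janson \cite{Jan94}, and the identity in \eqref{eq: Y bound} below is familiar from the low-degree method \cite{KWB19}. The partition function has been studied as an analytic function of $\beta$ in \cite{BHLLR25} and, for random regular graphs, in \cite{CWZ26}. Both works use cycles to account for its fluctuations. The step which to our knowledge is new is to read off the limit law of the coefficients from the integer replica moments alone.

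\subsection{Outline of proof}
Consider the normalized partition function as an entire function of the inverse temperature $b$, and write
\begin{equation}\label{eq: Z hat}
\hat Z_N(b)=E\left[\exp\left(bH_N(\sigma)-\frac{b^2}{2}N\xi(1)\right)\right]=\sum_{k\ge0}Y_{N,k}b^k.
\end{equation}
The quantity in Theorem \ref{thm: main} is $\log\hat Z_N(\beta)$. The moments of $\hat Z_N(\beta)$ are explicit averages over independent uniform spins, but the method of moments fails for two reasons. For any fixed $\beta>0$ the high moments diverge as $N\to\infty$, and the log-normal law is not determined by its moments.

Both obstacles disappear when one works with Taylor coefficients. A mixed moment of the $Y_{N,k}$ is the mean of a \emph{polynomial} in the rescaled overlaps of independent spins, so it converges by the central limit theorem. The coefficients $L_{N,k}$ of $\log\hat Z_N(b)$ are polynomials in the $Y_{N,k}$, so their moments converge too. The limits are the moments of a Gaussian vector, and these do determine the law. It remains to sum the series \eqref{eq: Z hat}, which the Chernoff bound allows for $\beta<\beta_\xi$. The series of $\log\hat Z_N$ is only used formally, so we need no information on the zeros of $\hat Z_N$.

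\subsection{Cycle counts}
Cycles appear only in Section \ref{sec: cycles}. There one Gaussian integration by parts shows that the correlation of $C_{N,k}$ and $L_{N,k}$ tends to one, and this gives Theorem \ref{thm: cycles}. The joint asymptotic normality of the cycle counts, which is the main combinatorial input of \cite{BB21}, is obtained as a by-product.

\subsection{Discussion}
The assumption $\beta<\beta_\xi$ serves only to sum geometric series. We do not address the question, raised in \cite{BB21}, of whether the theorems persist up to the static critical temperature. We also rely on the disorder being Gaussian, whereas the expansions of \cite{ALR87,DW22} allow more general disorder.

\section{Asymptotic normality of Taylor coefficients using replicas and the method of moments}\label{sec: coeff}

We first construct the limit of $\hat Z_N$. Let $C_{\infty,k}\sim\mathcal N(0,2k)$, $k\ge1$, be independent. The series
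\[
X(b)=\sum_{k\ge1}\frac{(\lambda b)^k}{2k}C_{\infty,k}
\]
almost surely converges for all $|b|<1/\lambda$. For real $b$ it is a centered Gaussian process with
\begin{equation}\label{eq: X covar}
\E[X(b)X(b')]=\sum_{k\ge1}\frac{(\lambda^2bb')^k}{2k}=-\frac12\log(1-\lambda^2bb').
\end{equation}
For $|b|<1/\lambda$ set
\begin{equation}\label{eq: Z infty}
\hat Z_\infty(b)=\exp\left(X(b)+\frac14\log(1-\lambda^2b^2)\right)=\sum_{k\ge0}Y_{\infty,k}b^k.
\end{equation}
For $N$ finite or infinite we have $Y_{N,0}=1$, so we can define $L_{N,k}$ by the identity of formal power series
\begin{equation}\label{eq: L def}
\sum_{k\ge0}Y_{N,k}b^k=\exp\Big(\sum_{k\ge1}L_{N,k}b^k\Big).
\end{equation}
By \eqref{eq: Z infty} the limiting coefficients are the independent Gaussians
\begin{equation}\label{eq: L infty}
L_{\infty,k}=\frac{\lambda^k}{2k}\left(C_{\infty,k}-1_{\{k\text{ even}\}}\right).
\end{equation}
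The goal of this section is the following.

\begin{proposition}[Limiting law of Taylor coefficients]\label{prop: coeff}
For every $K\ge1$, as $N\to\infty$,
\[
(Y_{N,k},L_{N,k})_{k\le K}\toD(Y_{\infty,k},L_{\infty,k})_{k\le K},
\]
and all mixed moments converge to those of the limit.
\end{proposition}

The proof rests on two lemmas. Let $\sigma^1,\ldots,\sigma^n$ be independent and uniform on $\{\pm1\}^N$, and for $1\le u<v\le n$ put
\[
R_{uv}=\frac{\sigma^u\cdot\sigma^v}{N},\qquad Q_{uv}=N\xi(R_{uv}).
\]
Let $g_{uv}$, $u<v$, be independent standard Gaussians.

\begin{lemma}[Overlaps of independent spins]\label{lem: overlaps}
For all $N,k\ge1$
\begin{equation}\label{eq: Q moments}
E\big[|Q_{12}|^k\big]\le2\,k!\,\beta_\xi^{-2k}.
\end{equation}
Moreover $E[f((Q_{uv})_{u<v})]\to\E[f((\alpha_2g_{uv}^2)_{u<v})]$ for every polynomial $f$.
\end{lemma}

\begin{proof}
The function $\xi$ is strictly increasing on $[0,1]$, and $|Q_{12}|\le N\xi(|R_{12}|)$. If $y=N\xi(x)$ with $x\in[0,1]$, then the Chernoff bound for a sum of independent signs and \eqref{eq: beta xi} give
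\[
P(|Q_{12}|\ge y)\le P(|R_{12}|\ge x)\le2e^{-NI(x)}\le2e^{-\beta_\xi^2y}.
\]
For $y>N\xi(1)$ the probability is zero. Integrating against $ky^{k-1}dy$ yields \eqref{eq: Q moments}.

The vectors $(\sigma_i^u\sigma_i^v)_{u<v}$, $i=1,\ldots,N$, are i.i.d.\ and centered with identity covariance, so $(\sqrt NR_{uv})_{u<v}\toD(g_{uv})_{u<v}$ by the central limit theorem. Since $\xi(x)=\alpha_2x^2+O(|x|^3)$, it follows that $(Q_{uv})_{u<v}\toD(\alpha_2g_{uv}^2)_{u<v}$. By \eqref{eq: Q moments} and H\"older's inequality $f((Q_{uv})_{u<v})$ is bounded in $L^2$, so its mean converges.
\end{proof}

\begin{lemma}[Replica formula for the coefficients]\label{lem: replica}
Given $k_1,\ldots,k_n\ge0$, let $f((q_{uv})_{u<v})$ be the coefficient of $b_1^{k_1}\cdots b_n^{k_n}$ in $\exp(\sum_{u<v}b_ub_vq_{uv})$. Then $f$ is a polynomial, and
\[
\E\prod_{u=1}^nY_{N,k_u}=E\big[f((Q_{uv})_{u<v})\big],\qquad
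\E\prod_{u=1}^nY_{\infty,k_u}=\E\big[f((\alpha_2g_{uv}^2)_{u<v})\big].
\]
\end{lemma}

\begin{proof}
Only finitely many terms of the exponential series contribute to $f$, so it is a polynomial. Any centered Gaussian vector $(G_1,\ldots,G_n)$ satisfies
\[
\E\prod_u\exp\Big(G_u-\frac12\E[G_u^2]\Big)=\exp\Big(\sum_{u<v}\E[G_uG_v]\Big).
\]
Let $b_1,\ldots,b_n\in[-r,r]$, where $0<r<1/\lambda$. Taking $G_u=b_uH_N(\sigma^u)$ and averaging over the spins gives, by \eqref{eq: covar},
\begin{equation}\label{eq: replica N}
\E\prod_u\hat Z_N(b_u)=E\exp\Big(\sum_{u<v}b_ub_vQ_{uv}\Big).
\end{equation}
Taking $G_u=X(b_u)$ gives, by \eqref{eq: X covar},
\begin{equation}\label{eq: replica infty}
\E\prod_u\hat Z_\infty(b_u)=\prod_{u<v}(1-2\alpha_2b_ub_v)^{-1/2}=\E\exp\Big(\sum_{u<v}b_ub_v\alpha_2g_{uv}^2\Big).
\end{equation}
The claim follows by comparing coefficients in \eqref{eq: replica N} and \eqref{eq: replica infty}.

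We may expand under the expectations because each integrand remains integrable when every $b_u$ is replaced by $r$ and every coefficient in the exponent by its absolute value. This is immediate except on the left of \eqref{eq: replica infty}. There the random part of the exponent becomes $\sum_ka_k|g_k|$, with standard Gaussians $g_k=C_{\infty,k}/\sqrt{2k}$ and $a_k=n(\lambda r)^k/\sqrt{2k}$. As $A=\sum_ka_k$ is finite, Jensen's inequality gives $\E\exp(\sum_ka_k|g_k|)\le\E\exp(A|g_1|)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: coeff}]
By Lemmas \ref{lem: overlaps} and \ref{lem: replica}, all mixed moments of $(Y_{N,k})_{k\le K}$ converge to those of $(Y_{\infty,k})_{k\le K}$. Expanding the exponential in \eqref{eq: L def}, or the logarithm of its left-hand side, shows that $(Y_{N,k})_{k\le K}$ and $(L_{N,k})_{k\le K}$ are polynomial functions of each other. The polynomials are the same for all $N\le\infty$. Hence all mixed moments of $(Y_{N,k},L_{N,k})_{k\le K}$ converge as claimed.

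The vector $(L_{\infty,k})_{k\le K}$ is Gaussian by \eqref{eq: L infty}, and convergence of all mixed moments to those of a Gaussian vector implies convergence in distribution \cite[Theorems 29.4 and 30.2]{Bil95}. Thus $(L_{N,k})_{k\le K}\toD(L_{\infty,k})_{k\le K}$. The joint convergence follows by the continuous mapping theorem.
\end{proof}

\section{Summing the Taylor series; Proof of Theorem \ref{thm: main}}\label{sec: sum}

To pass from the coefficients to the partition function we use a standard truncation.

\begin{lemma}[Convergence of series]\label{lem: series}
Let $U_{N,k}$ be random vectors in $\mathbb R^d$ such that $(U_{N,k})_{k\le K}\toD(U_{\infty,k})_{k\le K}$ for every $K$. If $\E|U_{N,k}|\le c_k$ for all finite $N$ and $\sum_kc_k<\infty$, then $\sum_kU_{N,k}\toD\sum_kU_{\infty,k}$.
\end{lemma}

\begin{proof}
By Fatou's lemma also $\E|U_{\infty,k}|\le c_k$. For bounded $1$-Lipschitz $\varphi$, cutting both series at $K$ gives
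\[
\limsup_{N\to\infty}\Big|\E\varphi\Big(\sum_kU_{N,k}\Big)-\E\varphi\Big(\sum_kU_{\infty,k}\Big)\Big|\le2\sum_{k>K}c_k.
\]
Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Lemma \ref{lem: replica} with $n=2$ and $k_1=k_2=k$, together with \eqref{eq: Q moments}, gives
\begin{equation}\label{eq: Y bound}
\E[Y_{N,k}^2]=\frac{E[Q_{12}^k]}{k!}\le2\beta_\xi^{-2k}.
\end{equation}
Thus $\E|\beta^kY_{N,k}|\le\sqrt2(\beta/\beta_\xi)^k$, which is summable. By Proposition \ref{prop: coeff} and Lemma \ref{lem: series} we obtain $\hat Z_N(\beta)\toD\hat Z_\infty(\beta)$. The limit is strictly positive, so
\[
F_N-N\frac{\beta^2}{2}\xi(1)=\log\hat Z_N(\beta)\toD\log\hat Z_\infty(\beta)=X(\beta)-\frac12s^2.
\]
Finally $X(\beta)\sim\mathcal N(0,s^2)$ by \eqref{eq: X covar}.
\end{proof}

\section{Derivation of Theorem \ref{thm: cycles} from Proposition \ref{prop: coeff}}\label{sec: cycles}

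We now identify the coefficients $L_{N,k}$ with cycle counts. Let
\[
\rho_{N,k}=\frac{N(N-1)\cdots(N-k+1)}{N^k},
\]
which lies in $[0,1]$ and tends to one as $N\to\infty$ for fixed $k$.

\begin{lemma}[Covariances of cycle counts]\label{lem: cycle covar}
For all $N,k\ge1$
\[
\E[C_{N,k}]=0,\qquad\E[C_{N,k}^2]=2k\rho_{N,k},\qquad\E[C_{N,k}L_{N,k}]=\lambda^k\rho_{N,k}.
\]
\end{lemma}

\begin{proof}
Denote by $\hat J_{\mathbf i}$ the summand in \eqref{eq: cycle counts} indexed by $\mathbf i=(i_1,\ldots,i_k)$. There are $N^k\rho_{N,k}$ summands and each has mean zero. Two of them are equal if they use the same set of edges, and are uncorrelated otherwise. In the cases $k=1$, $k=2$ and $k\ge3$, an edge set arises from $1$, $2$ and $2k$ tuples, and $\E[\hat J_{\mathbf i}^2]$ equals $2$, $2$ and $1$, respectively. The product is always $2k$, which gives the variance.

For the last identity recall that the joint cumulant of functions $h_1,\ldots,h_k$ of $\sigma$ is the symmetric multilinear form
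\begin{equation}\label{eq: cumulant}
\kappa(h_1,\ldots,h_k)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}E\Big[\prod_{j\in B}h_j\Big],
\end{equation}
where $\pi$ runs over the partitions of $\{1,\ldots,k\}$. By \eqref{eq: Z hat} and \eqref{eq: L def},
\[
L_{N,k}=\frac{1}{k!}\kappa(H_N,\ldots,H_N)-\frac{N\xi(1)}{2}1_{\{k=2\}}.
\]
Treat $J_{ij}=J_{ji}$ as a single variable and let $D_{ij}=\Var(J_{ij})\,\partial/\partial J_{ij}$. By \eqref{eq: decomp} we have $D_{ij}H_N(\sigma)=\lambda\sigma_i\sigma_j/\sqrt N$ for all $i,j$, including $i=j$. Gaussian integration by parts and multilinearity therefore give
\[
\E[\hat J_{\mathbf i}L_{N,k}]=\E[D_{i_1i_2}\cdots D_{i_ki_1}L_{N,k}]=\frac{\lambda^k}{N^{k/2}}\,\kappa(\sigma_{i_1}\sigma_{i_2},\ldots,\sigma_{i_k}\sigma_{i_1}).
\]
(For $k=2$ the first step is the identity $\E[(g^2-1)\varphi(g)]=\E[\varphi''(g)]$ for a standard Gaussian $g$.) The product of all $k$ arguments of this cumulant is $1$. The product of a non-empty proper subset of them contains some spin exactly once, and so has mean zero. Only the one-block partition contributes to \eqref{eq: cumulant}, and the cumulant equals $1$. Summing over $\mathbf i$ completes the proof.
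\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cycles}]
Let $C'_{N,k}=2k\lambda^{-k}L_{N,k}+1_{\{k\text{ even}\}}$, so that $C'_{\infty,k}=C_{\infty,k}$ by \eqref{eq: L infty}. Proposition \ref{prop: coeff} gives $\E[(C'_{N,k})^2]\to2k$, so by Lemma \ref{lem: cycle covar}
\[
\E\big[(C_{N,k}-C'_{N,k})^2\big]=\E\big[(C'_{N,k})^2\big]-2k\rho_{N,k}\to0.
\]
By Proposition \ref{prop: coeff} and Slutsky's theorem it follows that for every $K$
\[
(Y_{N,k},C_{N,k})_{k\le K}\toD(Y_{\infty,k},C_{\infty,k})_{k\le K}.
\]
We apply Lemma \ref{lem: series} to $U_{N,k}=(\beta^kY_{N,k},\frac{\mu_k}{2k}C_{N,k})$. By \eqref{eq: Y bound} and Lemma \ref{lem: cycle covar} we may take $c_k=\sqrt2(\beta/\beta_\xi)^k+\mu_k$, which is summable since $\beta<\beta_\xi\le1/\lambda$. This yields
\[
\Big(\hat Z_N(\beta),\sum_{k\ge1}\frac{\mu_k}{2k}C_{N,k}\Big)\toD\big(\hat Z_\infty(\beta),X(\beta)\big),
\]
and hence
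\[
\log\hat Z_N(\beta)-\sum_{k\ge1}\frac{\mu_k}{2k}C_{N,k}\toD\log\hat Z_\infty(\beta)-X(\beta)=-\sum_{k\ge1}\frac{\mu_k^2}{4k}.
\]
The limit is a constant, so the convergence holds in probability.
\end{proof}

\end{document}
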